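\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}_{+}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\ALCO}{\mathcal{ALCO}}
\newcommand{\ALCreg}{\ALC_{\mathsf{reg}}}
\newcommand{\ALCOreg}{\ALCO_{\mathsf{reg}}}
\newcommand{\rs}{r^{\#}s^{\#}}
\newcommand{\Lge}{L_{\geq}}
\newcommand{\Sig}{\Sigma^1_1}
\newcommand{\cn}[1]{\mathsf{#1}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[Non-Regular PDL with One or Two Nominals]{The Exact Degree of Undecidability of Non-Regular
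Propositional Dynamic Logic with One or Two Nominals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study satisfiability in $\ALCOreg$, that is, Propositional Dynamic Logic with nominals,
extended with one non-regular path language. Bednarczyk proved that the extension with
$\rs \coloneqq \{r^ns^n \mid n\in\N\}$ is undecidable, using an unbounded number of nominals.

We determine the degree of undecidability and the number of nominals it takes.
First, the problem is $\Sig$-complete already with a \emph{single} nominal. In the presence of a TBox
this holds without any regular expressions.
Second, we prove a dichotomy for \emph{every} visibly-pushdown language $L$ of well-matched words:
the extension with $L$ is \textsc{ExpTime}-complete if $L$ is regular, and otherwise it is
$\Sig$-complete, already with two nominals and one occurrence of $L$.
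Finally, well-matchedness cannot be dropped: we exhibit a non-regular visibly-pushdown language
for which the extension is decidable with any number of nominals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Path expressions allow a description logic to speak about elements that lie arbitrarily far apart.
The basic logic of this kind is $\ALCreg$, known in program verification as Propositional Dynamic
Logic (PDL)~\cite{FL79}. Its satisfiability problem is \textsc{ExpTime}-complete, and remains so in
the logic $\ALCOreg$, which adds \emph{nominals}, i.e.\ concepts denoting exactly one
element~\cite{CEO09}.

Going beyond regular paths is delicate. Harel, Pnueli and Stavi~\cite{HPS83} showed that
context-free paths make PDL highly undecidable. In contrast, Koren and Pnueli~\cite{KP83} proved that
one may safely add $\rs \coloneqq \{r^ns^n\mid n\in\N\}$, and L\"oding, Lutz and Serre~\cite{LLS07}
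extended this to all visibly-pushdown languages~\cite{AM09} over a fixed pushdown alphabet.
Bednarczyk~\cite[Sec.~4]{Bed24} discovered that these positive results do not survive the addition of
nominals. His main theorem states that concept satisfiability is undecidable for $\ALCO$ with the
languages
\[
 r,\quad s,\quad r^+,\quad s^+,\quad r^*,\quad s^*,\quad (r+s)^*,\quad (r+s)^+,\quad \rs .
\]
The proof encodes the tiling of a finite rectangle by a tile set $T$ and uses $2|T|+7$ nominals.
To our knowledge, this is the strongest result so far about this logic.

\para{Motivation and contribution.}
Bednarczyk's theorem leaves three questions open. The reduction gives $\Sigma^0_1$-hardness, so could
satisfiability be semi-decidable? Does a bound on the number of nominals restore decidability? And is
$\rs$ special, or do nominals clash with every non-regular language? We obtain the following answers.
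\begin{itemize}
\item Concept satisfiability is $\Sig$-complete with \emph{one} nominal and the four languages
$r$, $s$, $(r+s)^*$ and $\rs$. If a TBox is available, $(r+s)^*$ is not needed either
(Theorem~\ref{thm:one}). Without the nominal the problem is decidable~\cite{KP83,LLS07}, so both the
degree and the number of nominals are optimal.
\item For every visibly-pushdown language $L$ of well-matched words, $\ALCOreg$ extended with $L$ is
decidable if and only if $L$ is regular. In the non-regular case it is $\Sig$-complete with two
nominals (Theorem~\ref{thm:dichotomy}). One nominal is enough if no word of $L$ has a call after a
return (Corollary~\ref{cor:oneturn}).
\item This dichotomy is false for arbitrary visibly-pushdown languages: the extension with
$\{t\,r^ms^n\mid m\geq n\}$ is decidable (Theorem~\ref{thm:decidable}).
\end{itemize}

As in~\cite{Bed24}, nominals serve to make many paths share one measuring device. What is measured,
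however, is different. We let a path count up to a number $x$, pass through a nominal, count up by a
further $y$, and then count down. This constrains the colours of all triples $(x,y,x+y)$ in a colouring
of the integers. Section~\ref{sec:sums} shows that such constraints, together with the requirement that
some colours recur, are already $\Sig$-hard. Sections~\ref{sec:one} and~\ref{sec:two} translate them
into the logic, and Section~\ref{sec:positive} contains the decidability result.

Presburger arithmetic with unary predicates is well known to be highly
undecidable~\cite{Hal91,HVW17}, but the known encodings are of no direct use here. They employ terms
such as $2x$, whereas our $x$ and $y$ are independent and we cannot ask whether $x=y$. We represent the
point $(i,j)$ of a grid by the integers having valuations $i$ and $j$ at two primes, and we keep track
of last non-zero digits. This representation is due to Aanderaa and Lewis~\cite{AL74}, and was used in
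this form by Greenfeld and Tao~\cite{GT23}. The new step is Lemma~\ref{lem:rigid}, which shows that
constraints on the triples $(x,y,x+y)$ suffice to force the behaviour of such digits.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,\dots\}$ and $\Np=\N\setminus\{0\}$. For a prime $p$ and $n\in\Np$, let $\nu_p(n)$
be the exponent of $p$ in $n$, and let $\lambda_p(n)\in\mathbb F_p\setminus\{0\}$ be the residue of
$n/p^{\nu_p(n)}$, i.e.\ the last non-zero digit of $n$ in base $p$. Hardness refers to computable
many-one reductions, except for \textsc{ExpTime}, where the reductions are polynomial.

\para{$\ALCO$ with path expressions.}
We follow the conventions of~\cite{Bed24}. An interpretation $\I$ has a non-empty domain, and maps
concept names to sets of elements, role names to binary relations, and individual names to elements.
A \emph{language} is a set of words over a finite alphabet consisting of role names and \emph{tests}
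$\cn N?$, where $\cn N$ is a concept name. A path \emph{spells} a word if it follows a $\rho$-edge for
each role name $\rho$, and stays at an element of $\cn N^\I$ for each test $\cn N?$. An element
\emph{$L$-reaches} another one if some path between them spells a word from $L$. Concepts are given by
\[
 D,E \Coloneqq \top \mid \cn N \mid \{o\} \mid \neg D \mid D\sqcap E \mid \exists L.D .
\]
The nominal $\{o\}$ denotes $\{o^\I\}$, and $\exists L.D$ denotes the set of elements that $L$-reach an
element of $D^\I$. The shorthands $\bot$, $\sqcup$ and $\forall L.D$ are as usual, and a word is
identified with its singleton language. In $\ALCO$ the languages are single role names, and in
$\ALCOreg$ they are given by regular expressions. For a fixed language $L$, the logics $\ALCO^L$ and
$\ALCOreg^L$ additionally allow the constructor $\exists L.D$.

A \emph{TBox} $\T$ is a finite set of inclusions (GCIs) $E\sqsubseteq E'$. A concept $D$ is
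\emph{satisfiable (w.r.t.\ $\T$)} if $D^\I\neq\emptyset$ for some $\I$ (in which $E^\I\subseteq E'^{\,\I}$
for all GCIs of $\T$). If $\Sigma$ is the set of role names in $D$ and $\T$, we let $D^{\T}$ be the
conjunction of $D$ and
\[
 \forall\Sigma^*.\,\neg\!\!\bigsqcup_{(E\sqsubseteq E')\in\T}\!\!(E\sqcap\neg E').
\]
If $D$ is satisfiable w.r.t.\ $\T$, then $D^\T$ is satisfiable. Conversely, the GCIs of $\T$ hold at all
elements reachable from an element satisfying $D^\T$. Our reductions invoke GCIs only at such elements,
so we state their correctness for $D^\T$.

\begin{lem}\label{lem:upper}
For every decidable language $L$, concept satisfiability for $\ALCOreg^L$, with or without a TBox, is
in $\Sig$.
\end{lem}
\begin{proof}
Take a model. Start from an element satisfying the input concept and from the elements named in the
input. Close this set under adding one witnessing path for each element and each subconcept of the form
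$\exists L'.D$ that it satisfies. The induced substructure is countable and, by induction on concepts,
preserves all subconcepts of the input. It therefore suffices to guess an interpretation on a subset of
$\N$ together with the extension of every subconcept. Correctness of the guess is an arithmetical
condition.
\end{proof}

\para{Visibly-pushdown languages.}
Role names are partitioned into \emph{calls}, \emph{returns} and \emph{internal} letters. Tests are
internal. Throughout, $r$ is a call, $s$ is a return, and $t$ is internal. A language is
\emph{visibly-pushdown} if it is accepted, by final state, by a pushdown automaton without
$\varepsilon$-moves that pushes one symbol on each call, pops one symbol (if there is any) on each
return, and ignores the stack on internal letters~\cite{AM09}. The \emph{height} $\mathrm{ht}(w)$ of a
word is its number of calls minus its number of returns. A word is \emph{well-matched} if it has height
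$0$ and none of its prefixes has negative height. For instance, $\rs$, the language
$\{t\,r^ns^n\mid n\in\N\}$ and the Dyck languages consist of well-matched words.

\para{Recurring tilings.}
Given a finite set $T$ and relations $H,V\subseteq T^2$, a \emph{tiling} is a map $\xi\colon\N^2\to T$
with $(\xi(i,j),\xi(i{+}1,j))\in H$ and $(\xi(i,j),\xi(i,j{+}1))\in V$ for all $i,j$.
Harel~\cite{Har85,Har86} proved that it is $\Sig$-complete to decide, given $T,H,V$ and $t_*\in T$,
whether some tiling has $\xi(i,0)=t_*$ for infinitely many $i$.

We use a variant. A \emph{marked tiling system} is a tuple $\D=(T,H,V,T_0,T_*)$ with
$T_0,T_*\subseteq T$, such that for every pair in $V$ either both tiles or neither belong to $T_*$. It
is \emph{solvable} if some tiling has $\xi(0,0)\in T_0$, and $\xi(i,0)\in T_*$ for infinitely many~$i$.

\begin{lem}\label{lem:marked}
Solvability of marked tiling systems is $\Sig$-hard.
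\end{lem}
\begin{proof}
Equip each tile of Harel's problem with two bits. The first must be preserved by $H$ and the second by
$V$. Allow both bits to be $1$ only on $t_*$. Let $T_0$ and $T_*$ consist of the tiles whose first,
respectively second, bit is $1$. In a solution, the first bit is $1$ throughout row $0$, so $t_*$ recurs
in this row. Conversely, given a tiling as in Harel's problem, set the first bit on row $0$ and the
second bit on the columns $i$ with $\xi(i,0)=t_*$.
\end{proof}

\section{Negative results I: Colouring sums}\label{sec:sums}

This section involves no logic. Its goal is a $\Sig$-hard problem about three sets of natural numbers.
We begin with the functions that imitate last non-zero digits.

\begin{defi}\label{def:digit}
Let $p\in\{5,7\}$. A function $f\colon\Np\to\mathbb F_p\setminus\{0\}$ is \emph{digit-like} if:
\begin{description}
\item[(DSum)] Whenever $f(x)+f(y)\neq0$, we have $f(x+y)\in\{f(x),\,f(y),\,f(x)+f(y)\}$.
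\item[(DBoth)] Every $n\in\Np$ has multiples $x$ and $x'$ with $f(x)=1$ and $f(x')=-1$.
\end{description}
\end{defi}

The function $\lambda_p$ satisfies (DSum). Indeed, if $\nu_p(x)\neq\nu_p(y)$, then
$\lambda_p(x+y)\in\{\lambda_p(x),\lambda_p(y)\}$. If the valuations agree and the digits do not cancel,
then the digits add up and the valuation stays the same.

Condition (DSum) treats the triple $(n,n,2n)$ like any other, so on its own it permits $f(2n)=f(n)$.
Together with (DBoth) it does not.

\begin{lem}\label{lem:rigid}
If $f$ is digit-like, then $f(kn)=k\cdot f(n)$ for all $k,n\in\Np$ with $p\nmid k$.
\end{lem}
\begin{proof}
Fix $n$ and put $h(k)\coloneqq f(kn)/f(n)$. Then $h(1)=1$, the function $h$ satisfies (DSum), and it
takes two opposite values. Note that $1,2,3,4$ are distinct and non-zero in $\mathbb F_p$.

We first show that $h(2)=2$. Otherwise $h(2)=1$ by (DSum). No two values in $\{1,2\}$ are opposite, so
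there is a least $N$ with $h(N)\notin\{1,2\}$, and $N\geq3$. The decomposition $N=1+(N-1)$ gives
$h(N)=3$. If $h(k)=h(N-k)$ for some $0<k<N$, then $h(N)$ would lie in $\{1,2\}$ or in $\{2,4\}$. Hence
\[
 \{h(k),\,h(N-k)\}=\{1,2\}\qquad\text{for all } 0<k<N .
\]
In particular $h(N-1)=2$. Let $m$ be the least number with $h(m)=2$. Then $1<m<N$ and $h(m-1)=1$, so
$h(N-m+1)=2$. The decompositions
\[
 N+1\;=\;1+N\;=\;2+(N-1)\;=\;m+(N-m+1)
\]
place $h(N+1)$ in $\{1,3,4\}$, in $\{1,2,3\}$ and in $\{2,4\}$, respectively. These three sets have no
common element, a contradiction.

As $n$ was arbitrary, $h(2k)=2h(k)$ for all $k$. Thus $h(4)=4$. We have $h(3)\in\{1,2,3\}$, and
$h(3)\in\{1,2\}$ would give $h(4)\in\{1,2,3\}$ via $4=1+3$. So $h(3)=3$. For $p=7$ we further get
$h(6)=6$ and, from $5=1+4=2+3$, that $h(5)\in\{1,4,5\}\cap\{2,3,5\}=\{5\}$. Hence $h(k)=k$ for all $k<p$.

For $k>p$ with $p\nmid k$ we use induction. Pick $a,b\in\{1,\dots,p-1\}$ with $a\equiv-k$ and
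$2b\equiv k \pmod p$. The decompositions $k=a+(k-a)$ and $k=b+(k-b)$ yield
$h(k)\in\{-k,2k,k\}\cap\{k/2,k\}$ in $\mathbb F_p$. Since $p\neq3$, the value $k/2$ differs from $-k$
and from $2k$. So $h(k)=k$.
\end{proof}

We next encode the tile at position $(i,j)$ on all numbers $n$ with $\nu_5(n)=i$ and $\nu_7(n)=j$.

\begin{defi}\label{def:mosaic}
Let $\D=(T,H,V,T_0,T_*)$ be a marked tiling system. Consider functions
$f_p\colon\Np\to\mathbb F_p\setminus\{0\}$ for $p\in\{5,7\}$, functions $\theta\colon\Np\to T$ and
$\kappa\colon\Np\to\{1,\dots,8\}$, and sets $P_1,\dots,P_5\subseteq\Np$. Let $U_1,\dots,U_4$ be the four
sets $f_p^{-1}(1)$ and $f_p^{-1}(-1)$, and let $U_5\coloneqq\theta^{-1}(T_*)$. Call a pair $(x,y)$
\emph{$p$-aligned} if $f_p(x+y)\notin\{f_p(x),f_p(y)\}$, and \emph{aligned} if this holds for both
primes. These data form a \emph{$\D$-mosaic} if the following hold for all $x,y\in\Np$.
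\begin{description}
\item[(MInit)] $\kappa(1)=1$ and $\theta(1)\in T_0$.
\item[(MSum)] $f_5$ and $f_7$ satisfy (DSum).
\item[(MDiff)] Each $P_i$ is infinite, and if $x,x+y\in P_i$ then $y\in U_i$.
\item[(MLevel)] If $(x,y)$ is aligned and $f_p(x)+f_p(y)\neq0$ for both $p$, then
$\theta(x+y)=\theta(x)$.
\item[(MStep)] Let $(x,y)$ be aligned, with $k\coloneqq\kappa(x)+\kappa(y)\leq7$. If $k\notin\{5,7\}$,
then $\kappa(x+y)=k$. If $k=5$ (resp.\ $k=7$), then $\kappa(x+y)=1$ and
$(\theta(x),\theta(x+y))$ belongs to $H$ (resp.\ to $V$).
\end{description}
\end{defi}

\begin{lem}\label{lem:tiling-to-mosaic}
If $\D$ is solvable, then there is a $\D$-mosaic.
\end{lem}
\begin{proof}
Let $\xi$ be a solution. Put $f_p\coloneqq\lambda_p$. For $n=m5^i7^j$ with $m$ coprime to $35$, put
$\theta(n)\coloneqq\xi(i,j)$ and $\kappa(n)\coloneqq\min(m,8)$. Conditions (MInit) and (MSum) hold.

If $(x,y)$ is aligned, then $x$ and $y$ have the same valuations at both primes, so $x=m5^i7^j$ and
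$y=m'5^i7^j$ with $m,m'$ coprime to $35$. Under the assumption of (MLevel), $m+m'$ is coprime to $35$,
so $\theta(x+y)=\xi(i,j)$. Under the assumption of (MStep), $x+y=k5^i7^j$. For $k=5$ this is
$5^{i+1}7^j$, for $k=7$ it is $5^i7^{j+1}$, and the remaining values of $k$ are coprime to $35$. So both
conditions hold.

It remains to choose the sets in (MDiff). For $U_i=f_p^{-1}(b)$ with $b\in\{1,p-1\}$, take
$P_i\coloneqq\{b(1+p+\dots+p^n)\mid n\in\N\}$. All its positive differences have last non-zero digit $b$.
Let $i_0<i_1<\dots$ be the indices with $\xi(i_\ell,0)\in T_*$, and take
$P_5\coloneqq\{5^{i_0}+\dots+5^{i_n}\mid n\in\N\}$. Each positive difference of $P_5$ has some $i_\ell$
as its valuation at $5$, and the whole column $i_\ell$ consists of tiles from $T_*$.
\end{proof}

\begin{lem}\label{lem:mosaic-to-tiling}
If there is a $\D$-mosaic, then $\D$ is solvable.
\end{lem}
\begin{proof}
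For every $n\in\Np$, the infinite set $P_i$ has two elements that are congruent modulo $n$. By (MDiff),
\begin{equation}\label{eq:multiples}
 \text{each $U_i$ contains a multiple of every $n\in\Np$.}
\end{equation}
So $f_5$ and $f_7$ are digit-like, and Lemma~\ref{lem:rigid} gives the following for all $k,\ell,n\in\Np$:
\begin{equation}\label{eq:aligned}
 \text{if $p\nmid k\ell(k+\ell)$, then $(kn,\ell n)$ is $p$-aligned and $f_p(kn)+f_p(\ell n)\neq0$.}
\end{equation}

\emph{Claim 1: $\theta(kn)=\theta(n)$ for all $k$ coprime to $35$.}
We use induction on $k$. For $k>1$ there is $a\in\{1,2,3\}$ such that $k-a$ is positive and coprime
to $35$. For $k\leq4$ take $a=1$. For larger $k$, note that three consecutive numbers include at most one
multiple of $5$ and at most one multiple of $7$. Now apply \eqref{eq:aligned} and (MLevel) to the pair
$((k-a)n,an)$.

\emph{Claim 2: if $\kappa(n)=1$, then $\kappa(5n)=\kappa(7n)=1$, $(\theta(n),\theta(5n))\in H$ and
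$(\theta(n),\theta(7n))\in V$.}
By \eqref{eq:aligned}, the pairs $(n,n)$, $(n,2n)$, $(2n,2n)$ and $(3n,3n)$ are aligned. So (MStep) gives
$\kappa(kn)=k$ for $k=2,3,4,6$.

The pairs $(n,4n)$ and $(2n,3n)$ are $7$-aligned by \eqref{eq:aligned}. By Lemma~\ref{lem:rigid}, the sets
$\{f_5(n),f_5(4n)\}$ and $\{f_5(2n),f_5(3n)\}$ are disjoint, so one of them does not contain $f_5(5n)$.
The corresponding pair is aligned. Now (MStep) and Claim~1 give $\kappa(5n)=1$ and
$(\theta(n),\theta(5n))\in H$.

Likewise, $(n,6n)$ and $(3n,4n)$ are $5$-aligned, and the sets $\{f_7(n),f_7(6n)\}$ and
$\{f_7(3n),f_7(4n)\}$ are disjoint. So one of these pairs is aligned, which gives the statement about
$7n$.

Put $\xi(i,j)\coloneqq\theta(5^i7^j)$. By (MInit) and Claim~2, $\xi$ is a tiling with $\xi(0,0)\in T_0$.
Given $\ell$, use \eqref{eq:multiples} to pick a multiple $n$ of $5^\ell$ in $U_5$. By Claim~1,
$\xi(\nu_5(n),\nu_7(n))=\theta(n)\in T_*$. Hence $\xi(\nu_5(n),0)\in T_*$, where $\nu_5(n)\geq\ell$.
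\end{proof}

We now pack a mosaic into three sets. A \emph{generator} is a tuple $G=(Q,\iota,\to,\Out,F)$, where
$(Q,\to)$ is a finite directed graph, $\iota\in Q$, and $\Out,F\subseteq Q$. A \emph{run} is an infinite
path $\iota=q_0\to q_1\to\cdots$ that visits $F$ infinitely often. It \emph{generates} the set
$\{n\mid q_n\in\Out\}$.

\begin{defi}\label{def:sumset}
A \emph{sumset instance} is a triple $(G_A,G_B,G_C)$ of generators such that $\iota\in\Out$ in $G_A$ and
$G_B$, and $F=Q$ in $G_A$ and $G_C$. A \emph{solution} is a triple of sets $A,B,C\subseteq\N$, generated by
runs of the respective generators, with $(A+B)\cap C=\emptyset$.
\end{defi}

Note that $0\in A$ and $0\in B$ for all generated sets $A$ and $B$.

\begin{thm}\label{thm:sumset}
It is $\Sig$-hard to decide whether a sumset instance has a solution.
\end{thm}
\begin{proof}
Let $\D$ be a marked tiling system. In the setting of Definition~\ref{def:mosaic}, let the \emph{colour}
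of $n$ consist of $f_5(n)$, $f_7(n)$, $\theta(n)$, $\kappa(n)$ and five bits recording membership in
$P_1,\dots,P_5$. Number the possible colours as $\Gamma=\{1,\dots,g-1\}$. By inspection of the definition,
we can compute $\Gamma_0,\Gamma_1,\dots,\Gamma_5\subseteq\Gamma$ and $R\subseteq\Gamma^3$ such that
$\D$-mosaics are exactly the maps $\chi\colon\Np\to\Gamma$ for which
\begin{itemize}
\item $\chi(1)\in\Gamma_0$,
\item $(\chi(x),\chi(y),\chi(x+y))\in R$ for all $x,y\in\Np$, and
\item each of $\Gamma_1,\dots,\Gamma_5$ is visited infinitely often.
\end{itemize}
Put $R'\coloneqq R\cup\{(a,0,a),(0,a,a)\mid 0\leq a<g\}$. Let $\chi_1,\chi_2,\chi_3$ range over the maps on
$\N$ that send $0$ to $0$, send $1$ into $\Gamma_0$, and send $\Np$ into $\Gamma$. Require in addition that
$\chi_2$ visits each of $\Gamma_1,\dots,\Gamma_5$ infinitely often. Define
\begin{align*}
 A&\coloneqq\{g^2x+g\chi_1(x)\mid x\in\N\},\qquad B\coloneqq\{g^2y+\chi_2(y)\mid y\in\N\},\\
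 C&\coloneqq\{g^2z+ga+b\mid z\in\N,\ 0\leq a,b<g,\ (a,b,\chi_3(z))\notin R'\}.
\end{align*}
The sets of each of these three forms are exactly those produced by a suitable generator. It works in
blocks of length $g^2$, and its state stores the colour of the current block and the position within it.
The generator $G_B$ also has the usual counter that waits for $\Gamma_1,\dots,\Gamma_5$ in turn, and it
visits $F$ whenever a round is complete. These generators form a sumset instance.

Since $g\chi_1(x)+\chi_2(y)<g^2$, we have $(A+B)\cap C=\emptyset$ if and only if
$(\chi_1(x),\chi_2(y),\chi_3(x+y))\in R'$ for all $x,y\in\N$. The cases $y=0$ and $x=0$ say that
$\chi_1=\chi_3$ and $\chi_2=\chi_3$. The remaining cases then say that this common map is a $\D$-mosaic
on $\Np$. We conclude by Lemmas~\ref{lem:marked}, \ref{lem:tiling-to-mosaic}
and~\ref{lem:mosaic-to-tiling}.
\end{proof}

\section{Negative results II: One nominal meets \texorpdfstring{$\rs$}{r\#s\#}}\label{sec:one}

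Fix a sumset instance. For the states $q$ of $G_A$, $G_B$ and $G_C$ we introduce concept names $\cn A_q$,
$\cn B_q$ and $\cn C_q$, respectively. The symbols $\iota$, $\to$, $\Out$ and $F$ always refer to the
generator at hand. We write $\cn A_q^{+}$ for $\bigsqcup_{q\to q'}\cn A_{q'}$, and similarly for $\cn B$
and $\cn C$.

The three runs are laid out along three chains. A path may leave the first chain at a position from $A$,
and the second chain at a position from $B$. In both cases it enters the nominal, which is the only way
into the next chain; see Figure~\ref{fig:hub}. The same nominal can serve twice, because a word of $\rs$
never returns from $s$ to $r$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,x=1.5cm,y=1.1cm]
\node (a0) at (0,0) {$\alpha_0$};
\node (ad) at (1,0) {$\cdots$};
\node (ax) at (2,0) {$\alpha_x$};
\node (o) at (3,0) {$o$};
\node (b0) at (3.8,1) {$\beta_0$};
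\node (bd) at (4.8,1) {$\cdots$};
\node (by) at (5.8,1) {$\beta_y$};
\node (c0) at (3.8,-1) {$\gamma_0$};
\node (cd) at (4.8,-1) {$\cdots$};
\node (cz) at (5.8,-1) {$\gamma_z$};
\draw[->] (a0) -- node[above]{$r$} (ad);
\draw[->] (ad) -- node[above]{$r$} (ax);
\draw[->] (ax) -- node[above]{$r$} (o);
\draw[->] (o) -- node[above left]{$r$} (b0);
\draw[->] (b0) -- node[above]{$r$} (bd);
\draw[->] (bd) -- node[above]{$r$} (by);
\draw[->,dashed] (by) to[bend left=12] node[below]{$s$} (o);
\draw[->,dashed] (o) -- node[below left]{$s$} (c0);
\draw[->,dashed] (c0) -- node[below]{$s$} (cd);
\draw[->,dashed] (cd) -- node[below]{$s$} (cz);
\end{tikzpicture}
\caption{For $x\in A$ and $y\in B$, this path spells $r^{x+y+2}s^{z+2}$.}
\label{fig:hub}
\end{figure}

Let $\T_1$ be the $\ALCO^{\rs}$-TBox consisting of the following GCIs, for all states $q$.
\begin{description}
\item[(HHub)] $\cn{Hub}\sqsubseteq\{o\}\sqcap\exists r.\cn B_\iota\sqcap\exists s.\cn C_\iota\sqcap\cn{Safe}$
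\ and \ $\cn{Safe}\sqsubseteq\neg\cn{Acc}\sqcap\forall s.\cn{Safe}$.
\item[(HFirst)] $\cn A_q\sqsubseteq\exists r.\cn A_q^+$. If $q\in\Out$, also
$\cn A_q\sqsubseteq\exists r.\cn{Hub}$.
\item[(HSecond)] $\cn B_q\sqsubseteq\forall r.\cn B_q^+$. If $q\in\Out$, also
$\cn B_q\sqsubseteq\exists s.\cn{Hub}$.
\item[(HRecur)] $\cn B_q\sqsubseteq\neg\cn{Acc}\sqcap\exists\rs.\cn{Acc}$. If $q\notin F$, also
$\cn B_q\sqsubseteq\forall s.\cn{Hub}$.
\item[(HThird)] $\cn C_q\sqsubseteq\exists s.\cn C_q^+$. If $q\in\Out$, also $\cn C_q\sqsubseteq\cn{Bad}$.
\end{description}
Put $D_1\coloneqq\cn A_\iota\sqcap\forall\rs.\neg\cn{Bad}$.

\begin{lem}\label{lem:one-complete}
If the sumset instance has a solution, then $D_1$ is satisfiable w.r.t.\ $\T_1$.
\end{lem}
\begin{proof}
Fix three runs that generate a solution $A,B,C$. The domain consists of $o$, an element $\zeta$, and
elements $\alpha_n,\beta_n,\gamma_n$ for $n\in\N$. Put $\alpha_n$ into $\cn A_q$, where $q$ is the state
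at position $n$ of the first run, and treat $\beta_n$ and $\gamma_n$ likewise using the other two runs.
The edges are
\begin{align*}
 r\colon\quad&(\alpha_n,\alpha_{n+1}),\quad(\beta_n,\beta_{n+1}),\quad(o,\beta_0),\quad
   (\alpha_x,o)\text{ for }x\in A;\\
 s\colon\quad&(\gamma_n,\gamma_{n+1}),\quad(o,\gamma_0),\quad(\beta_y,o)\text{ for }y\in B,\quad
   (\zeta,\zeta),\quad(\beta_n,\zeta)\text{ if the state of $\beta_n$ is in $F$}.
\end{align*}
Interpret $\cn{Hub}$ as $\{o\}$, $\cn{Acc}$ as $\{\zeta\}$, $\cn{Safe}$ as $\{o,\gamma_0,\gamma_1,\dots\}$,
and $\cn{Bad}$ as $\{\gamma_z\mid z\in C\}$.

For every $y$ there is $n\geq1$ such that the state of $\beta_{y+n}$ is in $F$. Then $\beta_y$ reaches
$\zeta$ by $r^ns^n$, so (HRecur) holds. The other GCIs are immediate.

Consider a path from $\alpha_0$ to $\gamma_z$ that spells a word in $r^*s^*$. If it visits $o$ once, the
word is $r^{x+1}s^{z+1}$ with $x\in A$. Otherwise it visits $o$ twice, and the word is $r^{x+y+2}s^{z+2}$
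with $x\in A$ and $y\in B$. As $0\in B$, in both cases the word lies in $\rs$ only if $z\in A+B$, and then
$z\notin C$. So $\alpha_0$ satisfies $D_1$.
\end{proof}

\begin{lem}\label{lem:one-sound}
If $D_1^{\T_1}$ is satisfiable, then the sumset instance has a solution.
\end{lem}
\begin{proof}
Let $\alpha_0$ satisfy $D_1^{\T_1}$ in $\I$. By (HFirst) there is an infinite $r$-path
$\alpha_0\alpha_1\cdots$ labelled by a run of $G_A$. Let $A$ be the generated set. For each $x\in A$, the
element $\alpha_x$ has an $r$-successor in $\cn{Hub}$, and by (HHub) this successor is $o^\I$. Since
$0\in A$, the element $o^\I$ is reachable and belongs to $\cn{Hub}$. It thus has an $r$-successor
$\beta_0$ in $\cn B_\iota$ and an $s$-successor $\gamma_0$ in $\cn C_\iota$. By (HThird) there is an
infinite $s$-path $\gamma_0\gamma_1\cdots$ labelled by a run of $G_C$. Let $C$ be the generated set.

Now let $\beta$ be any reachable element of $\cn B_q$. By (HRecur), some path from $\beta$ spells
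$r^ns^n$ with $n\geq1$ and ends in $\cn{Acc}$. By (HSecond), its $r$-part can be labelled by a path
$q=q_0\to\dots\to q_n$ of $G_B$, with the element at position $i$ in $\cn B_{q_i}$. If $q_n\notin F$, then
the first $s$-edge enters $\cn{Hub}$. The rest of the path then stays in $\cn{Safe}$ and avoids
$\cn{Acc}$, a contradiction. So $q_n\in F$.

Iterating this from $\beta_0$, we obtain an infinite $r$-path $\beta_0\beta_1\cdots$ labelled by a run of
$G_B$. Let $B$ be the generated set. For $y\in B$, the element $\beta_y$ has an $s$-edge to $o^\I$.

For $x\in A$, $y\in B$ and $z\coloneqq x+y$, the path in Figure~\ref{fig:hub} spells a word of $\rs$. So
$\gamma_z\notin\cn{Bad}^\I$, and $z\notin C$ by (HThird).
\end{proof}

Together with Lemma~\ref{lem:upper} and Theorem~\ref{thm:sumset}, this proves our first main result.

\begin{thm}\label{thm:one}
The following problems are $\Sig$-complete, even for inputs with only the role names $r,s$, with no tests,
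and with a single occurrence of a nominal:
\begin{enumerate}
\item concept satisfiability w.r.t.\ TBoxes for $\ALCO^{\rs}$;
\item concept satisfiability for $\ALCOreg^{\rs}$, with languages restricted to
$\{r,\ s,\ (r+s)^*,\ \rs\}$.
\end{enumerate}
\end{thm}

\section{Negative results III: Two nominals meet any well-matched language}\label{sec:two}

The argument of Section~\ref{sec:one} needs very little from the language. For a language $L$, let
$L^\flat$ be obtained by erasing all tests from its words.

\begin{defi}\label{def:balance}
A \emph{balance} of $L$ is a tuple $(u,c,v,d,w)$ of words over role names such that, for all $m,n\in\N$,
we have $uc^mvd^nw\in L^\flat$ if and only if $m=n$.
\end{defi}

The words $c$ and $d$ are necessarily non-empty. Passing to the balance $(uc,c,cvd,d,dw)$, we may assume
that all five words are non-empty.

Fix a language $L$ with such a balance, and a sumset instance. The concept names $\cn A_q$, $\cn B_q$,
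$\cn C_q$ and $\cn{Bad}$ are chosen so that $L$ does not test them. For $\cn X\in\{\cn A,\cn B,\cn C\}$ put
$e\coloneqq d$ if $\cn X=\cn C$, and $e\coloneqq c$ otherwise. For a state $q$ of the corresponding
generator, consider the regular language
\[
 K_{\cn X,q}\coloneqq\{\,e\,\cn X_{q_1}?\;e\,\cn X_{q_2}?\cdots e\,\cn X_{q_n}?\mid
   n\geq1,\ q\to q_1\to\dots\to q_n,\ q_n\in F\,\}.
\]
Let $\T_2$ be the $\ALCOreg$-TBox consisting of the following GCIs.
\begin{description}
\item[(BTest)] $\top\sqsubseteq\cn N$ for every concept name $\cn N$ tested in $L$.
\item[(BRun)] $\cn X_q\sqsubseteq\exists K_{\cn X,q}.\top$ for all $\cn X$ and $q$.
\item[(BExit)] $\cn A_q\sqsubseteq\exists c.\{o_1\}$, \ $\cn B_q\sqsubseteq\exists vd.\{o_2\}$ \ and \
$\cn C_q\sqsubseteq\exists w.\cn{Bad}$, \ for $q\in\Out$.
\item[(BEntry)] $\{o_1\}\sqsubseteq\exists c.\cn B_\iota$ \ and \ $\{o_2\}\sqsubseteq\exists d.\cn C_\iota$.
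\end{description}
Put $D_2\coloneqq\exists u.\cn A_\iota\sqcap\forall L.\neg\cn{Bad}$.

\begin{lem}\label{lem:two}
The concept $D_2^{\T_2}$ is satisfiable if and only if the sumset instance has a solution.
\end{lem}
\begin{proof}
Suppose that $\delta$ satisfies $D_2^{\T_2}$. By iterating (BRun), every reachable element of
$\cn X_\iota$ starts an infinite path that spells $eee\cdots$ and is labelled, after every copy of $e$,
according to a run of the generator. Apply this to an element of $\cn A_\iota$ that $\delta$ reaches by
$u$, and let $A$ be the generated set. As $0\in A$, the element named $o_1$ is reachable. So (BEntry)
provides a second path, which generates a set $B$. As $0\in B$, the element named $o_2$ is reachable too,
and we get a third path, which generates a set $C$.

By (BExit) and (BEntry), for all $x\in A$, $y\in B$ and $z\in C$ there is a path from $\delta$ to
$\cn{Bad}$ that spells
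\begin{equation}\label{eq:word}
 u\cdot c^{x}\cdot c\cdot c\cdot c^{y}\cdot vd\cdot d\cdot d^{z}\cdot w\;=\;u\,c^{x+y+2}\,v\,d^{z+2}\,w .
\end{equation}
By (BTest), all tests of $L$ succeed along this path. So the word is not in $L^\flat$, and $x+y\neq z$.

Conversely, take a solution $A,B,C$. Start with elements $\delta,o_1,o_2,\zeta$ and
$\alpha_n,\beta_n,\gamma_n$ for $n\in\N$, the latter labelled by the three runs as in
Lemma~\ref{lem:one-complete}. Write $\eta\xrightarrow{e}\eta'$ for the insertion of a path from $\eta$ to
$\eta'$ that spells $e$ and has fresh inner elements. For all $n\in\N$, $x\in A$, $y\in B$ and $z\in C$,
insert
\begin{gather*}
 \delta\xrightarrow{u}\alpha_0,\qquad \alpha_n\xrightarrow{c}\alpha_{n+1},\qquad
 \alpha_x\xrightarrow{c}o_1,\qquad o_1\xrightarrow{c}\beta_0,\qquad \beta_n\xrightarrow{c}\beta_{n+1},\\
 \beta_y\xrightarrow{vd}o_2,\qquad o_2\xrightarrow{d}\gamma_0,\qquad
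 \gamma_n\xrightarrow{d}\gamma_{n+1},\qquad \gamma_z\xrightarrow{w}\zeta .
\end{gather*}
Interpret $\cn{Bad}$ as $\{\zeta\}$, and the concept names tested in $L$ as the whole domain. Then $\T_2$
holds. Every path along edges from $\delta$ to $\zeta$ spells a word \eqref{eq:word} with $x\in A$,
$y\in B$ and $z\in C$. No such word is in $L^\flat$, so $\delta$ satisfies $D_2$.
\end{proof}

\begin{cor}\label{cor:balance}
Let $L$ be a decidable language that has a balance. Then concept satisfiability for $\ALCOreg^L$ is
$\Sig$-complete, even for concepts of the form $E\sqcap\forall L.\neg\cn{Bad}$, where $E$ is an
$\ALCOreg$-concept with two individual names.
\end{cor}
\begin{proof}
Combine Lemma~\ref{lem:upper}, Theorem~\ref{thm:sumset} and Lemma~\ref{lem:two}.
\end{proof}

Balances are supplied by a standard pumping argument.

\begin{lem}\label{lem:pump}
Every non-regular visibly-pushdown language $L$ of well-matched words has a balance with
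$\mathrm{ht}(c)=-\mathrm{ht}(d)>0$ and $\mathrm{ht}(v)=\mathrm{ht}(uw)=0$.
\end{lem}
\begin{proof}
Take an automaton for $L$ with $k$ states. If the prefixes of words in $L$ had bounded height, the stack
could be kept in the finite control, and $L$ would be regular. So some word of $L$ has a prefix of height
greater than $k^2$. Fix an accepting run on this word.

The calls pending at the end of the prefix, together with their matching returns, delimit more than
$k^2$ nested well-matched factors. For two of these factors, the run has the same state before the factor
and the same state after it. Write the word as $ucvdw$, where $cvd$ is the outer and $v$ the inner of the
two factors. While reading a well-matched factor, the automaton neither inspects nor changes the stack
content that was present before. Hence $uc^nvd^nw\in L$ for all $n\in\N$.

The word $c$ is a non-empty proper prefix of $cvd$, whose first letter is matched only by its last letter.
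So $\mathrm{ht}(c)>0$, and the remaining statements about heights follow. In particular
$\mathrm{ht}(uc^mvd^nw)=(m-n)\,\mathrm{ht}(c)$. Now erase the tests from the five words, which does not
change heights. All words of $L^\flat$ have height $0$, so we obtain a balance.
\end{proof}

If $L$ is regular, then $\ALCOreg^L$ is just $\ALCOreg$, for which concept satisfiability is
\textsc{ExpTime}-complete~\cite{FL79,CEO09}. We have arrived at our second main result.

\begin{thm}\label{thm:dichotomy}
Let $L$ be a visibly-pushdown language of well-matched words. If $L$ is regular, then concept
satisfiability for $\ALCOreg^L$ is \textsc{ExpTime}-complete. Otherwise it is $\Sig$-complete, even for
concepts with two individual names and one occurrence of $L$.
\end{thm}

\begin{cor}\label{cor:oneturn}
If, in addition, no word of $L$ has a call occurring after a return, then one individual name suffices in
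Theorem~\ref{thm:dichotomy}.
\end{cor}
\begin{proof}
Use the balance from Lemma~\ref{lem:pump}; making its words non-empty preserves the statements about
heights. Identify the names $o_1$ and $o_2$. The first half of the proof of Lemma~\ref{lem:two} is
unaffected. In the second half, merge the elements $o_1$ and $o_2$. The paths from $\delta$ to $\zeta$ now
spell the words
\[
 u\,c^{x+1}\,(c^{y_1+1}vd)\cdots(c^{y_j+1}vd)\,d^{z+1}\,w
 \qquad(j\geq0,\ x\in A,\ y_i\in B,\ z\in C).
\]
The case $j=1$ is \eqref{eq:word}. For $j\geq2$, a call of $c$ occurs after a return of $d$. For $j=0$ the
height is $(x-z)\,\mathrm{ht}(c)$, which is non-zero because $x\in A\subseteq A+B$. So none of these words
is in $L^\flat$.
\end{proof}

\section{A positive result: Nominals meet pending calls}\label{sec:positive}

It is natural to conjecture that Theorem~\ref{thm:dichotomy} holds for all visibly-pushdown languages. We
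refute this with the non-regular visibly-pushdown language
\[
 \Lge\coloneqq t\cdot K,\qquad\text{where}\quad K\coloneqq\{r^ms^n\mid m\geq n\}.
\]
The reason is that of all the distances between two nominals only the extreme ones matter here, and there
are finitely many of those. The proof is a filtration in the style of Fischer and Ladner~\cite{FL79} that
keeps one counter.

Fix an $\ALCOreg^{\Lge}$-concept $D$. We ignore role names other than $r,s,t$ and those in $D$. Convert the
regular expressions of $D$ into finite automata with one initial state and no $\varepsilon$-moves, and let
$L_q$ be the language accepted from a state $q$. The finite set $\cl$ consists of
\begin{itemize}
\item the subconcepts of $D$ and the concept names tested in $D$,
\item $\exists L_q.E$, for every subconcept $\exists L'.E$ with regular $L'$ and every state $q$ of its
automaton (for the initial state, this is the subconcept itself), and
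\item $\exists K.E$, for every subconcept $\exists\Lge.E$.
\end{itemize}
A \emph{type} is a subset of $\cl$, and it is \emph{named} if it contains a nominal. The type $\tp(\delta)$
of an element consists of the members of $\cl$ that it satisfies. The word $r^ms^n$ has \emph{weight} $m-n$
and \emph{shape} $\sh(r^ms^n)\coloneqq r^{\min(m,1)}s^{\min(n,1)}$.

\begin{defi}\label{def:ladder}
A \emph{ladder} is an interpretation whose elements are quadruples $(\sigma,\tau,\varphi,k)$, where
$\sigma,\tau$ are types, $\varphi$ is a shape and $k\in\Z$, and which satisfies the four conditions below.
We call $\tau$ the \emph{label} of the element. A role name $\rho$ \emph{continues} $\varphi$ if
$\varphi\rho\in r^*s^*$.
\begin{description}
\item[(LRoot)] Elements with $\varphi=\varepsilon$ have the form $(\sigma,\sigma,\varepsilon,0)$. They are
called \emph{roots}.
\item[(LName)] Concept names are interpreted according to the labels. Each nominal of $D$ occurs in the
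label of exactly one element. This element is a root, called a \emph{named root}, and it interprets the
nominal.
\item[(LEdge)] Consider a $\rho$-edge leaving $(\sigma,\tau,\varphi,k)$. If $\rho$ continues $\varphi$,
then the edge either enters a named root or is \emph{local}. The latter means that it enters an element
$(\sigma,\tau',\sh(\varphi\rho),k')$, where $k'=k+1$ for $\rho=r$ and $k'=k-1$ for $\rho=s$. If $\rho$ does
not continue $\varphi$, then the edge enters a root.
\item[(LType)] Every label respects the truth tables of $\top$, $\neg$ and $\sqcap$, and some label
contains $D$. The label of an element contains $\exists L_q.E\in\cl$ iff the element $L_q$-reaches an
element with $E$ in its label. It contains $\exists\Lge.E\in\cl$ iff the element has a $t$-successor with
$\exists K.E$ in its label.
\end{description}
A ladder is \emph{faithful} if moreover:
\begin{description}
\item[(LFaith)] The label of a root contains $\exists K.E\in\cl$ iff the root $K$-reaches an element with
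$E$ in its label.
\end{description}
\end{defi}

A \emph{segment} is a path that starts at a root, spells a word in $r^*s^*$, and consists of local edges,
possibly followed by one edge into a named root. We record two consequences of (LEdge). First, local edges
that spell a word from the root $(\sigma,\sigma,\varepsilon,0)$ lead to an element
$(\sigma,\tau,\varphi,k)$, where $\varphi$ and $k$ are the shape and the weight of this word. Second, every
path from a root that spells a word in $r^*s^*$ splits into segments that end with an edge into a named
root, followed by one last, possibly empty, segment of local edges.

\begin{lem}\label{lem:ladder}
The concept $D$ is satisfiable if and only if there is a faithful ladder.
\end{lem}
\begin{proof}
In a ladder, all $t$-successors are roots. So in a faithful ladder, by induction on concepts, each
subconcept of $D$ holds exactly at the elements whose labels contain it. Thus $D$ is satisfiable.

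Conversely, let $D^\I\neq\emptyset$. Say that $(\sigma,\tau,\varphi,k)$ \emph{stands for} an element
$\delta$ of $\I$ if $\tp(\delta)=\tau$ and some path in $\I$ from an element of type $\sigma$ to $\delta$
\begin{itemize}
\item spells a word in $r^*s^*$ of shape $\varphi$ and weight $k$, and
\item has no element of named type after its first position.
\end{itemize}
Empty paths are allowed. The domain of the ladder consists of all quadruples that stand for some element.

For every $\mu=(\sigma,\tau,\varphi,k)$, every $\delta$ for which it stands, and every
$(\delta,\delta')\in\rho^\I$, we add a $\rho$-edge leaving $\mu$. If $\rho$ continues $\varphi$ and
$\tp(\delta')$ is not named, this is the local edge to the element with label $\tp(\delta')$. Otherwise it
is the edge to the root with label $\tp(\delta')$. In both cases the target stands for $\delta'$. Named
types occur as labels only at roots, and each of them is the type of just one element of $\I$. So (LRoot),
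(LName) and (LEdge) hold. Labels respect the truth tables, and some label contains $D$.

If $\mu$ stands for $\delta$, then every path from $\delta$ in $\I$ lifts to a path from $\mu$ that spells
the same word and has the same sequence of types as labels. This gives the ``only if'' directions in
(LType) and (LFaith).

The labels at the ends of any $\rho$-edge of the ladder are the types at the ends of some $\rho$-edge of
$\I$. This gives the ``if'' direction in (LType): directly for $\exists\Lge.E$, and for $\exists L_q.E$ by
backward induction along an accepting run of the automaton.

For the ``if'' direction in (LFaith), take a path that spells a word of $K$ and leads from a root with
label $\sigma$ to an element with $E$ in its label. Split it into segments. Suppose that a segment ends
with an edge from $\mu$ to a named root. This edge was added for an element $\delta$ for which $\mu$
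stands, and for an edge of $\I$ from $\delta$ to the corresponding named element. Appending this edge to
the path witnessing that $\mu$ stands for $\delta$ gives a path in $\I$. It has the same shape and weight
as the segment, and the types of its ends are the labels of the ends of the segment. Such a path also
exists for the last segment, because its final element stands for some element of $\I$.

Named types determine elements, so these paths can be concatenated. Since shapes and weights are
preserved, the concatenation spells a word of $K$. It leads from an element of type $\sigma$ to $E^\I$.
Hence $\exists K.E\in\sigma$.
\end{proof}

We use a consequence of B\"uchi's theorem~\cite{Buc62}: a formula of monadic second-order logic (MSO) over
$(\Z,<,0)$ whose free variables are all first-order can be effectively translated into an equivalent
formula of Presburger arithmetic. To see this, fold $\Z$ onto $\N$, and for each choice of signs of the
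variables build a B\"uchi automaton that reads an $\omega$-word in which their absolute values are marked.
Acceptance depends only on the order of the marks and on the lengths of the gaps. These lengths matter only
up to a computable threshold and modulo a computable period.

\begin{thm}\label{thm:decidable}
Concept satisfiability for $\ALCOreg^{\Lge}$ is decidable.
\end{thm}
\begin{proof}
We decide whether a faithful ladder exists. A ladder is described by finitely many subsets of $\Z$. For
each $(\sigma,\tau,\varphi)$, one set lists the numbers $k$ for which $(\sigma,\tau,\varphi,k)$ is present.
For each role name and each kind of target (a given root, or a local target with a given label), a further
set lists those $k$ at which such an edge starts. Edges change $k$ by one or reset it to $0$, so
reachability along a regular language is MSO-definable from these sets. Therefore being a ladder is
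expressible in MSO over $(\Z,<,0)$.

A \emph{goal} is a named root, or a concept $E$ with $\exists K.E\in\cl$. A segment \emph{attains} a named
root if it ends with an edge into it. It attains $E$ if all its edges are local and its last label contains
$E$. For a root $\mu$, a shape $\varphi$ and a goal $\omega$, let
$W(\mu,\varphi,\omega)\in\Z\cup\{\pm\infty\}$ be the supremum of the weights of the segments from $\mu$
that have shape $\varphi$ and attain $\omega$, where $\sup\emptyset=-\infty$. The shape and the weight of a
segment can be read off its last element before the final edge into a named root, or off its last element
if it has no such edge. So these finitely many values are MSO-definable as well.

We now express (LFaith) in terms of $W$. Form a finite weighted graph whose vertices are the concept goals
and the pairs $(\mu,i)$, where $\mu$ is a root and the bit $i$ records whether an $s$ has been read.
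Whenever $W(\mu,\varphi,\omega)\neq-\infty$, and $i=0$ or $\varphi$ contains no $r$, add an arc of weight
$W(\mu,\varphi,\omega)$ leaving $(\mu,i)$. If $\omega$ is a concept, the arc enters $\omega$. Otherwise it
enters $(\omega,i')$, where $i'=1$ iff $i=1$ or $\varphi$ contains $s$.

Finite suprema are attained, and the value $+\infty$ stands for arbitrarily heavy segments. So $\mu$
$K$-reaches an element with $E$ in its label iff this graph has a walk from $(\mu,0)$ to $E$ of weight at
least $0$. This holds iff some simple path from $(\mu,0)$ to $E$ has weight at least $0$, or some walk
from $(\mu,0)$ to $E$ meets a simple cycle of positive weight.

There are finitely many ways to choose which roots are present, which values of $W$ are $+\infty$, and
which are $-\infty$. Fix such a choice. Then (LFaith) is a Boolean combination of linear inequalities in
the finite values of $W$. The tuples of finite values realised by ladders that agree with the choice are
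defined by an MSO formula, in which the sets describing the ladder are existentially quantified. They are
thus effectively Presburger-definable. So the existence of a faithful ladder is a finite disjunction of
sentences of Presburger arithmetic, which is decidable. We conclude by Lemma~\ref{lem:ladder}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

A single nominal takes PDL with $\rs$ from decidable to $\Sig$-complete (Section~\ref{sec:one}). Two
nominals do the same for every non-regular visibly-pushdown language of well-matched words
(Section~\ref{sec:two}). Both results come from one problem about sumsets (Section~\ref{sec:sums}). Once
calls may remain pending, non-regularity no longer implies undecidability (Section~\ref{sec:positive}).
The following questions remain open.
\begin{itemize}
\item Is the second nominal in Theorem~\ref{thm:dichotomy} ever necessary? A test case not covered by
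Corollary~\ref{cor:oneturn} is the Dyck language over $r,s$ prefixed with $t$.
\item Which visibly-pushdown languages without a balance make $\ALCOreg$ undecidable? Do any of them make
it $\Sig$-hard?
\item What is the complexity of the problem in Theorem~\ref{thm:decidable}? We made no attempt to optimise
the procedure.
\end{itemize}

\end{document}
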